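\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fD}{\mathfrak D}
\newcommand{\g}{\gamma}
\newcommand{\tg}{\tilde\gamma}

\begin{document}

\title[Cascading 2-GREM dynamics: a short proof]
{A short proof of the scaling limits of the low temperature cascading 2-GREM dynamics at extreme time scales}
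\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 82C44}
\keywords{GREM, Random Hopping Dynamics, fine tuning, extreme time scale, K process, random walk on the hypercube}

\begin{abstract}
Fontes and Gayrard showed that the Random Hopping Dynamics of the cascading two-level GREM has three different scaling limits at low temperature, all built from K processes, according as the temperature is above, at or below fine tuning. We give a short, self-contained proof of the three limit theorems. The dynamics is a time change of two independent simple random walks, and to the second walk the ground states appear as targets moved around by the first. One Fourier estimate shows that slowly moving targets on the hypercube are hit at Poisson times, wherever they lie. No entrance law has to be computed for the dynamics, and nothing needs to be known about the positions of the ground states.
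\end{abstract}

\maketitle

\section{Introduction}

At low temperature a mean field spin glass dynamics spends almost all of its time in a few configurations of very low energy. Its long time behavior is decided by the order and the duration of its visits to them. Trap models \cite{BD95,SN00} postulate a simple rule for these visits. Deriving such a rule from a microscopic dynamics is a separate problem, taken up for the REM in \cite{BBG03}. The answer is particularly clean on \emph{extreme time scales}, those on which the very lowest configurations are found. There the whole trajectory converges, to an ergodic Markov process on a countable set.

The limits are the K processes of Fontes and Mathieu \cite{FM} and their weighted \cite{FP} and multilevel \cite{FGG} variants. For models with one level, convergence was proved on the complete graph in \cite{FM}, on the hypercube in \cite{FL}, and on large classes of graphs in \cite{JLT}. Trap models on trees are treated in \cite{FGG,FH}. Fontes and Gayrard \cite{FG} dealt with the cascading two-level GREM and found three different limits, separated by a narrow window of \emph{fine tuning} temperatures. The non-cascading case was later studied in \cite{FFZ}.

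The proof in \cite{FG}, the only one we know of, computes the law with which the dynamics enters the set of ground states. This calls for lumped chains and the potential theory of \cite{BG08}, estimates on the mutual positions of the ground states, systems of renewal equations and, above fine tuning, a perturbation analysis of Perron--Frobenius eigenvalues. Below fine tuning the spectral gap bound of \cite{FIKP} is needed as well. Here we prove the three limit theorems (Theorems 2.4, 2.5 and 2.7 of \cite{FG}) using only textbook facts about Markov chains and weak convergence. We do not revisit the other topics of \cite{FG}: error rates for the entrance law, aging of the limit processes, and intermediate temperatures.

\subsection{The model}
Fix $0<p<a<1$; the inequality $p<a$ is the cascading condition. Put $N_1=\lfloor pN\rfloor$, $N_2=N-N_1$, $a_1=a$, $a_2=1-a$ and $\cV_n=\{-1,1\}^n$. A configuration $\sigma=\sigma_1\sigma_2$, with levels $\sigma_i\in\cV_{N_i}$, has energy
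\[
H_N(\sigma)=H^{(1)}_N(\sigma_1)+H^{(2)}_N(\sigma),\qquad
H^{(1)}_N(\sigma_1)=-\sqrt{a_1N}\,\Xi^{(1)}_{\sigma_1},\qquad
H^{(2)}_N(\sigma)=-\sqrt{a_2N}\,\Xi^{(2)}_{\sigma}.
\]
The variables $\Xi$ are independent standard Gaussians and form the \emph{environment}. In the Random Hopping Dynamics $\sigma^N$ at inverse temperature $\beta$,
\begin{equation}\label{rates}
\begin{split}
&\text{each first level spin flips at rate } N^{-1}e^{\beta H_N(\sigma)},\\
&\text{each second level spin flips at rate } N^{-1}e^{\beta H^{(2)}_N(\sigma)}.
\end{split}
\end{equation}
The weights $e^{-\beta H_N}$ are reversible for these rates. The initial configuration is uniform and independent of the environment.

\subsection{Dynamical phase transitions}
All the rates in \eqref{rates} contain the factor $e^{\beta H^{(2)}_N(\sigma)}$. Removing it is a time change, after which the two levels move independently and the second one is a simple random walk. Take $2^{N_2}$ steps of this walk as the unit of time, so that it hits any given vertex at rate about one. A stay of the first level at one of its ground states then lasts for a time of order $\psi_N$, a parameter defined in \eqref{psi}. The three regimes correspond to the three possible behaviors of $\psi_N$.

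If $\psi_N\to0$, each ground state is available to the walk during a fixed fraction of the time, and is hit at a rate equal to that fraction. If $\psi_N$ is of order one, the vertex of a given second level rank moves whenever the first level does, and is hit at rate one, independently of the first level. If $\psi_N\to\infty$, the walk hits every vertex many times during each stay, and a law of large numbers takes over. Proposition \ref{targets} makes the first two statements rigorous at once.

\subsection{Relation to earlier arguments}
The two independent walks already appear in \cite{FG}, where they give the first moment bound on the time spent away from the ground states; \eqref{mean} below is that bound. Matching visits by a piecewise linear change of time is the usual route to K processes \cite{FM,FL,FG}, and Lemma \ref{clock} is close in spirit to the continuity theorem of \cite{FH}. The Fourier expansion of the walk on the hypercube is classical \cite{DGM}, and so is the passage from such expansions to exponential hitting times by a first entrance decomposition \cite{K,A,M}. What we add is to base the entire proof on the two walks, by treating the ground states as moving targets. We also obtain the marginals of the second level below fine tuning from occupation times and reversibility alone.

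\subsection{Organization}
The theorems are stated in Section \ref{results}, and the tools are collected in Section \ref{tools}. Sections \ref{sbelow}--\ref{sat} contain one proof each. The appendix defines the limit processes and proves the convergence of the environment.

\section{Scaling limit of $\sigma^N$. Main results}\label{results}

\subsection{Choice of parameters}
Let $\beta_*=\sqrt{2\ln2}$, $\beta_1^{cr}=\beta_*\sqrt{p/a}$ and $\beta_2^{cr}=\beta_*\sqrt{(1-p)/(1-a)}$. The inverse temperature may depend on $N$. Throughout we assume
\[
\beta\to\bar\beta\in(\beta_2^{cr},\infty).
\]
With $\kappa=\frac12\ln(4\pi\ln 2)$, define for $i=1,2$
\begin{equation}\label{ci}
\alpha_i^N=\frac{\beta_*}{\beta}\sqrt{\frac{N_i}{a_iN}},\qquad
c_i^N=\exp\Big\{-\frac1{\alpha_i^N}\Big(\beta_*^2N_i-\frac12\ln N_i-\kappa\Big)\Big\}.
\end{equation}
Then $\alpha_i^N\to\alpha_i:=\beta_i^{cr}/\bar\beta$, and $0<\alpha_1<\alpha_2<1$. Finally let
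\begin{equation}\label{psi}
\psi_N=\frac{N_2}{N_1}\,\frac1{c_1^N2^{N_2}}.
\end{equation}

\begin{definition}
The temperature is \emph{above}, \emph{at} or \emph{below fine tuning} if, respectively, $\psi_N\to0$, $\psi_N\to\psi\in(0,\infty)$ or $\psi_N\to\infty$.
\end{definition}

These are the regimes of \cite{FG}, in which $\zeta_N=\ln(c_1^N2^{N_2})-\kappa/\alpha_1^N$ tends to $+\infty$, to a finite limit or to $-\infty$. With $\beta^{FT}=\beta_*(1-p)/(2\sqrt{ap})$ we have $N^{-1}\ln\psi_N\to\beta_*\sqrt{ap}\,(\bar\beta-\beta^{FT})$. So all three regimes occur if $\beta^{FT}>\beta_2^{cr}$, and otherwise only the last one does.

\subsection{Change of representation}
Let $\xi_1^1,\xi_1^2,\dots$ list $\cV_{N_1}$ by increasing $H_N^{(1)}$. For each $x_1$, let $\xi_2^{x_11},\xi_2^{x_12},\dots$ list $\cV_{N_2}$ by increasing $H_N^{(2)}(\xi_1^{x_1}\,\cdot\,)$. The configuration $\xi^x=\xi_1^{x_1}\xi_2^{x_1x_2}$ receives the label $x=x_1x_2\in\N^2$, and $X^N=X_1^NX_2^N$ denotes the label of $\sigma^N$. The scaled weights are
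\[
\g_1^N(x_1)=c_1^Ne^{-\beta H_N^{(1)}(\xi_1^{x_1})},\qquad
\g_2^N(x)=c_2^Ne^{-\beta H_N^{(2)}(\xi^x)},\qquad
\tg_2^N=\frac N{N_2}\g_2^N .
\]
They are set to $0$ on unused labels.

\subsection{Scaling limit of the environment}
Let $\g_1(\cdot)$ and $\g_2(x_1\,\cdot)$, $x_1\in\N$, be the decreasing enumerations of independent Poisson processes on $(0,\infty)$, with intensities $\alpha_1t^{-1-\alpha_1}dt$ and $\alpha_2t^{-1-\alpha_2}dt$ respectively. Put $\tg_2=\g_2/(1-p)$, and write $\g_1\g_2$ for the function $x\mapsto\g_1(x_1)\g_2(x)$. The following static fact goes back to \cite{BK}. A proof is included in the appendix.

\begin{lemma}\label{env}
$(\g_1^N,\g_1^N\g_2^N)$ converges in distribution to $(\g_1,\g_1\g_2)$ in $\ell^1(\N)\times\ell^1(\N^2)$.
\end{lemma}

\subsection{Scaling limit of $X^N$}
For a countable set $\fD$, let $\bar\fD=\fD\cup\{\infty\}$ be its one-point compactification. We write $D(S)$ for the space of c\`adl\`ag paths $\R_+\to S$ with the $J_1$ topology. The symbol $\Rightarrow$ denotes convergence in distribution, with the average taken over both the dynamics and the environment. The processes $\cK$ and $\cK_2$ are defined in Subsection \ref{kproc}. Set
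\[
\tilde X^N(t)=X^N(t/c_2^N),\qquad \bar X^N(t)=X^N(t/\bar c^N),\qquad \bar c^N=c_1^N2^{N_2}c_2^N .
\]

\begin{theorem}[Above fine tuning]\label{above}
If $\psi_N\to0$, then $\tilde X^N\Rightarrow\cK(\tg_2,w_1)$ in $D(\N^2\cup\{\infty\})$, where $w_1(x_1x_2)=\g_1(x_1)$.
\end{theorem}

\begin{theorem}[At fine tuning]\label{at}
If $\psi_N\to\psi\in(0,\infty)$, then $\tilde X^N\Rightarrow\cK_2(\psi\g_1,\tg_2)$ in $D(\bar\N\times\bar\N)$.
\end{theorem}

For the last regime, define
\[
f_3(x_1)=\frac1p\,\g_1(x_1)\sum_{y\in\N}\g_2(x_1y),\qquad
\pi(x_1x_2)=\frac{\g_2(x_1x_2)}{\sum_{y\in\N}\g_2(x_1y)} .
\]

\begin{theorem}[Below fine tuning]\label{below}
If $\psi_N\to\infty$, then for all $0<t_1<\dots<t_m$
\[
\big(\bar X_1^N,\bar X_2^N(t_1),\dots,\bar X_2^N(t_m)\big)\Rightarrow\big(\bar X_1,\bar X_2(t_1),\dots,\bar X_2(t_m)\big)
\quad\text{in }D(\bar\N)\times\N^m .
\]
Here $\bar X_1\sim\cK(f_3,1)$. Given $\bar X_1$ and the environment, the $\bar X_2(t_j)$ are independent, with respective laws $\pi(\bar X_1(t_j)\,\cdot\,)$.
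\end{theorem}

\begin{remark}\label{quenched}
We prove more. The three conclusions hold for every deterministic sequence of environments such that
\begin{equation}\label{E}
\g_1^N\to\g_1\ \text{ in }\ell^1(\N),\qquad \g_1^N\g_2^N\to\g_1\g_2\ \text{ in }\ell^1(\N^2),
\end{equation}
with strictly positive limits, whatever the positions $\xi$ are. In the GREM the positions are independent of the ranked weights. By Lemma \ref{env} and Skorohod's representation theorem there is therefore a version of the environment in which \eqref{E} holds almost surely, and the theorems follow by dominated convergence.
\end{remark}

\begin{remark}
Two constants differ from those printed in the January 2018 arXiv version of \cite{FG}, to which our references point. First, the sign of $\kappa$ in \eqref{ci} is the one required by the other formulas of that paper. Second, $f_3$ is printed there with $1/(1-p)$ in place of $1/p$. The mean number of second level jumps during a first level stay is $(N_2/N_1)\g_1^N(x_1)/c_1^N$, and the prefactor $N_2/N_1$ is dropped in the proof of Lemma 7.1 of \cite{FG}, though it is kept in Section 11. The discrepancy is a constant change of time unit: the printed limit is the one obtained with $(N_1/N_2)\bar c^N$ in place of $\bar c^N$.
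\end{remark}

\section{Visits to the ground states. Key tools}\label{tools}

In Sections \ref{tools}--\ref{sat} the environment is deterministic and satisfies \eqref{E}. In particular $\g_2^N(x_1\,\cdot)\to\g_2(x_1\,\cdot)$ in $\ell^1$ for each $x_1$. Convergence of random variables is in probability unless we say otherwise, and $|I|$ is the Lebesgue measure of $I\subset\R_+$. A \emph{step process} is right continuous and piecewise constant, with finitely many jumps in bounded intervals. A \emph{visit} of a process to $x$ is a maximal interval on which it equals $x$. Variables $U^N_F\ge0$, indexed by the finite subsets $F$ of a countable set $\fD$, are \emph{negligible} if
\[
\lim_{F\uparrow\fD}\limsup_{N\to\infty}\PP(U_F^N>\varepsilon)=0\quad\text{for all }\varepsilon>0 .
\]

\subsection{Two independent walks}
Let $W_1,W_2$ be independent continuous time simple random walks, with $W_i$ started uniformly on $\cV_{N_i}$ and jumping at total rate $2^{N_i}$. Their local times are
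\[
\ell_i(z,I)=2^{N_i}\,|\{s\in I:W_i(s)=z\}|,\qquad\text{so that}\qquad \EE\,\ell_i(z,I)=|I| .
\]
Let $R$ be the rank of $W_1$, that is, $W_1=\xi_1^R$, and put
\[
B(r)=\psi_N2^{N_1}\int_0^r\g_1^N(R(q))\,dq,\qquad Y_1=R\circ B^{-1}.
\]
Define $Y_2$ by $W_2(s)=\xi_2^{Y_1(s)Y_2(s)}$, let $Y=Y_1Y_2$, and put
\[
A(s)=2^{N_2}\int_0^s\tg_2^N(Y(q))\,dq .
\]
The Markov process $\xi^Y=(\xi_1^{Y_1},W_2)$ has independent levels. At $\xi^x$ it flips a uniformly chosen first level spin at rate $1/(\psi_N\g_1^N(x_1))$, and a uniformly chosen second level spin at rate $2^{N_2}$. Dividing these two rates by $2^{N_2}\tg_2^N(x)$ gives
\[
\frac{N_1}{Nc_2^N}\,e^{\beta H_N(\xi^x)}\qquad\text{and}\qquad\frac{N_2}{Nc_2^N}\,e^{\beta H^{(2)}_N(\xi^x)} .
\]
By \eqref{rates} we may therefore take
\begin{equation}\label{rep}
\tilde X^N=Y\circ A^{-1}.
\end{equation}
The set $I=\{s\le B(r):Y_1(s)=x_1\}$ depends only on $W_1$, and
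\begin{equation}\label{occ1}
|I|=\psi_N\g_1^N(x_1)\,\ell_1(\xi_1^{x_1},[0,r]).
\end{equation}
The time spent by $\tilde X^N$ at $x$ before $A(B(r))$ is $\tg_2^N(x)\ell_2(\xi_2^x,I)$. Hence
\begin{equation}\label{mean}
\EE\int_0^{B(r)}\one\{Y=x\}\,dA=r\,\psi_N\,\g_1^N(x_1)\,\tg_2^N(x).
\end{equation}

\subsection{The walk on the hypercube}
Let $W$ be the simple random walk on $\cV_n$ with total jump rate $2^n$, transition function $P_s$ and local time $\ell$, normalized as above. If it starts from $v$, the mean rate at which it jumps onto $z$ at time $s$ is
\[
m_s(v,z)=\frac{2^n}{n}\sum_{z'\sim z}P_s(v,z'),
\]
where the sum is over the neighbors of $z$. The next lemma is our only estimate on the hypercube.

\begin{lemma}\label{cube}
{\rm(i)} $\displaystyle\int_0^\infty\max_{v,z}|m_s(v,z)-1|\,ds\le\sqrt{8/n}$.

{\rm(ii)} If $W(0)$ is uniform, then $\EE\big|\ell(z,I)-|I|\big|\le3\sqrt{|I|}$ for every vertex $z$ and every bounded Borel set $I$.
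\end{lemma}

\begin{proof}
For $S\subset\{1,\dots,n\}$ let $\chi_S(v)=\prod_{j\in S}v_j$ and $q_S=2\,\#S/n$. The average of $\chi_S$ over the neighbors of $z$ is $(1-q_S)\chi_S(z)$. Hence
\[
2^nP_s(v,z)=\sum_S\chi_S(v)\chi_S(z)e^{-2^nq_Ss},\qquad
m_s(v,z)=\sum_S(1-q_S)\chi_S(v)\chi_S(z)e^{-2^nq_Ss}.
\]
The empty set contributes $1$ to both sums. So, with $K$ binomial$(n,\frac12)$, the integral in (i) is at most
\[
\epsilon_n:=2^{-n}\sum_{S\ne\emptyset}\Big|\frac1{q_S}-1\Big|\le\EE\,\frac{|n-2K|}{K+1}\le\sqrt{8/n}.
\]
The last step is the Cauchy--Schwarz inequality, with $\EE(n-2K)^2=n$ and $\EE(K+1)^{-2}\le2\,\EE\,[(K+1)(K+2)]^{-1}\le8/n^2$. For (ii), stationarity gives
\[
\operatorname{Var}\ell(z,I)=\int_I\!\int_I\big(2^nP_{|s-s'|}(z,z)-1\big)\,ds\,ds'
\le2|I|\,2^{-n}\sum_{S\ne\emptyset}\frac1{q_S}\le2(1+\epsilon_n)|I|\le 9|I| .\qedhere
\]
\end{proof}

Let $\fD$ be countable and $w:\fD\to(0,\infty)$. A \emph{Poisson family with rates $w$} is an array $(\theta_k(x),T_k(x))_{k\ge1,\,x\in\fD}$ of the following kind. For each $x$, the $\theta_k(x)$ are the successive points of a Poisson process on $\R_+$ of rate $w(x)$. The $T_k(x)$ are exponential with mean one. All these processes and variables are independent.

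In the next statement $n=n(N)\to\infty$, the walk $W$ starts uniformly, and $\cG=\cG_N$ is a $\sigma$-field independent of $W$. The symbol $\dagger$ means that a target is absent.

\begin{proposition}[Moving targets]\label{targets}
Let $z_x=z_x^N$, $x\in\fD$, be $\cG$-measurable step processes in $\cV_n\cup\{\dagger\}$, no two of which are ever at the same vertex at the same time. Suppose that for all $x\in\fD$ and $s>0$,
\begin{itemize}
\item[(a)] $|\{r\le s:z_x(r)\ne\dagger\}|\to w(x)s$;
\item[(b)] $2^{-n}\,\#\{\text{jumps of }z_x\text{ in }[0,s]\}\to0$.
\end{itemize}
Let $\theta_k^N(x)$ and $2^{-n}T_k^N(x)$ be the left endpoint and the length of the $k$th maximal interval on which $W=z_x$ (both infinite if there is none). Then the finite dimensional distributions of $(\theta^N,T^N)$, conditionally on $\cG$, converge in probability to those of a Poisson family with rates $w$.
\end{proposition}

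\begin{proof}
We may assume that $\fD$ is finite. Put $\bar w=\sum_xw(x)$, and let $\cF_t$ be generated by $\cG$ and by $W$ up to time $t$. A \emph{hit of $x$} is a time $s$ at which $W$ jumps onto $z_x(s)$.

\emph{The next hit.} Fix $\lambda>0$, and let $h_x(t)$ be the sum of $e^{-\lambda s}$ over the hits $s>t$ of $x$. For any stopping time $\eta$, the strong Markov property gives
\begin{equation}\label{hx}
\begin{split}
\EE[h_x(\eta)\mid\cF_\eta]&=\int_\eta^\infty e^{-\lambda s}\,\one\{z_x(s)\ne\dagger\}\,m_{s-\eta}(W(\eta),z_x(s))\,ds\\
&=\frac{w(x)}\lambda e^{-\lambda\eta}+o(1).
\end{split}
\end{equation}
The error tends to $0$ in $L^1$, uniformly in $\eta$. Indeed, Lemma \ref{cube}(i) lets us replace $m$ by $1$, and the convergence in (a) is locally uniform in $s$ by monotonicity.

Let $\tau$ be the first hit strictly after $\eta$, and $L\in\fD$ the target that is hit. Then $h_x(\eta)=e^{-\lambda\tau}\one\{L=x\}+h_x(\tau)$. Put $u_x=\EE[e^{-\lambda\tau}\one\{L=x\}\mid\cF_\eta]$. Applying \eqref{hx} at $\eta$ and at $\tau$ yields
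\[
\frac{w(x)}\lambda e^{-\lambda\eta}=u_x+\frac{w(x)}\lambda\sum_yu_y+o(1).
\]
Summing over $x$ determines $\sum_yu_y$, and substituting back gives
\begin{equation}\label{ux}
u_x=\frac{w(x)}{\lambda+\bar w}\,e^{-\lambda\eta}+o(1).
\end{equation}

\emph{Iteration.} Put $\eta_0=0$. Let $\tau_k$ be the first hit strictly after $\eta_{k-1}$, let $L_k$ be its target, and let $\eta_k=\tau_k+2^{-n}T_k$ be the next jump time of $W$. Given $\cF_{\tau_k}$, the variable $T_k$ is exactly exponential with mean one. Suppose that $\eta_{k-1}$ is tight. By \eqref{ux}, the law of $(\tau_k-\eta_{k-1},L_k,T_k)$ given $\cF_{\eta_{k-1}}$ then converges in probability to
\[
\mathrm{Exp}(\bar w)\otimes(w/\bar w)\otimes\mathrm{Exp}(1),
\]
and in particular $\eta_k$ is tight. By induction, and since $\eta_k-\tau_k\to0$, the law of $(\tau_k,L_k,T_k)_{k\ge1}$ given $\cG$ converges to that of a Poisson family with rates $w$ listed in order of time.

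\emph{Identification.} Fix $k$ and $s$. On $\{\eta_k\le s\}$, the intervals $[\tau_j,\eta_j)$, $j\le k$, are the first $k$ of the intervals in the statement, except in two cases. The first is that some $\eta_j$, $j\le k$, is itself a hit. The jump at $\eta_j$ goes to a uniformly chosen neighbor, so this has probability at most $k\,\#\fD/n$. The second is that $W$ sits on a target at time $0$, or on the old or the new position of a target at one of its jump times in $[0,s]$. Given $\cG$, the walk is uniform at each of these times, so the probability of this case tends to $0$ by (b).
\end{proof}

Whenever we apply the proposition, we use Skorohod's theorem to make the convergence of $(\theta^N,T^N)$ almost sure, on a space that carries a copy of $(W_1,W_2)$ for each $N$.

\subsection{From visits to trajectories}\label{traj}
We say that $Z^N\to Z$ \emph{visit by visit} if, for all $x\in\fD$ and $k\ge1$, the endpoints of the $k$th visit of $Z^N$ to $x$ converge to those of the $k$th visit of $Z$ to $x$.

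\begin{lemma}\label{j1}
Let $Z_1,\dots,Z_d$ be random elements of $D(\bar\fD)$. Suppose that each of them makes infinitely many visits to every $x\in\fD$, and that the endpoints of all these visits are positive and pairwise distinct. If step processes $Z_j^N$ converge to $Z_j$ visit by visit for each $j$, then $(Z_1^N,\dots,Z_d^N)\to(Z_1,\dots,Z_d)$ in $D(\bar\fD^d)$.
\end{lemma}

\begin{proof}
Passing to subsequences, we may assume that the endpoints converge almost surely. Fix $t$ and a finite $F\subset\fD$. For each $j$ and each $x\in F$, take the visits of $Z_j$ to $x$ up to and including the first one that begins after $t$. Let $\lambda_N$ be the piecewise linear map that fixes $0$, sends these finitely many endpoints to their counterparts for $Z_j^N$, and has slope one after the last of them. It is increasing for large $N$ and tends uniformly to the identity. On $[0,t]$ the paths $Z_j^N\circ\lambda_N$ and $Z_j$ agree whenever one of them is in $F$. Their distance is thus at most the diameter of $\bar\fD\setminus F$, which tends to $0$ as $F\uparrow\fD$.
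\end{proof}

A \emph{schedule} on $\fD$ is an array $(\theta_k(x),\Delta_k(x))_{k\ge1,\,x\in\fD}$ of positive numbers with three properties. The $\theta_k(x)$ are pairwise distinct and dense in $\R_+$. For each $x$ they increase to infinity with $k$. The \emph{clock}
\[
\Gamma(s)=\sum_{k,x}\Delta_k(x)\,\one\{\theta_k(x)\le s\}
\]
is finite and unbounded. The \emph{trajectory} of the schedule equals $x$ on each interval $[\Gamma(\theta_k(x)-),\Gamma(\theta_k(x)))$, and equals $\infty$ elsewhere. These intervals cover almost all of $\R_+$. Since $\Gamma$ is strictly increasing, their endpoints are positive and distinct, and the trajectory lies in $D(\bar\fD)$.

\begin{lemma}\label{clock}
Let $(\theta,\Delta)$ be a random schedule with clock $\Gamma$ and trajectory $X$. Let $Z^N$ be step processes in $\fD$, and let $\Gamma^N$ be random increasing homeomorphisms of $\R_+$. Write $\theta_k^N(x)$ for the beginning of the $k$th visit of $Z^N$ to $x$, and $\Delta_k^N(x)$ for the increment of $\Gamma^N$ over this visit. Suppose that
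\begin{itemize}
\item[(i)] $\theta_k^N(x)\to\theta_k(x)$ and $\Delta_k^N(x)\to\Delta_k(x)$ for all $k$ and $x$;
\item[(ii)] $\int_0^s\one\{Z^N\notin F\}\,d\Gamma^N$ is negligible for every $s$.
\end{itemize}
Then $Z^N\circ(\Gamma^N)^{-1}\to X$ visit by visit, and hence in $D(\bar\fD)$. Moreover $\Gamma^N(s^N)\to\Gamma(s)$ for random times $s^N\to s>0$, provided that $s$ is almost surely none of the $\theta_k(x)$.
\end{lemma}

\begin{proof}
The $k$th visit of $Z^N\circ(\Gamma^N)^{-1}$ to $x$ has length $\Delta_k^N(x)$ and begins at
\[
\Gamma^N(\theta_k^N(x))=\sum_{y\in F}\sum_{l\ge1}\Delta_l^N(y)\,\one\{\theta_l^N(y)<\theta_k^N(x)\}
+\int_0^{\theta_k^N(x)}\one\{Z^N\notin F\}\,d\Gamma^N .
\]
The $\theta_l(y)$ are distinct and tend to infinity with $l$. So by (i) the double sum converges to the same expression without the superscripts $N$, which increases to $\Gamma(\theta_k(x)-)$ as $F\uparrow\fD$. The integral is negligible by (ii). This proves convergence visit by visit, and Lemma \ref{j1} applies.

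For the last claim, there are points $\theta_k(x)<s<\theta_l(y)$ arbitrarily close to $s$. With high probability $\Gamma^N(s^N)$ lies between $\Gamma^N(\theta^N_k(x))$ and $\Gamma^N(\theta^N_l(y))$. The limits of these two variables are close to $\Gamma(s)$, because $\Gamma$ is continuous at $s$.
\end{proof}

\section{Proof of Theorem \ref{below}}\label{sbelow}

\subsection{The first level}
Put $\varrho_N=c_1^N2^{N_2}=N_2/(N_1\psi_N)$. By \eqref{rep},
\[
\bar X^N=Y\circ(\varrho_NA)^{-1},\qquad \bar X_1^N=R\circ(\Gamma^N)^{-1},\quad\text{where }\Gamma^N=\varrho_N\,A\circ B .
\]
Apply Proposition \ref{targets} to $W_1$ and the fixed targets $\xi_1^{x_1}$. The visits $(\theta^N,T^N)$ of $R$ converge to a Poisson family $(\theta,T)$ on $\N$ with rates $1$.

Fix $k$ and $x_1$. The $k$th visit of $Y_1$ to $x_1$ is an interval $I$ determined by $W_1$, and
\[
|I|=\psi_N\g_1^N(x_1)T_k^N(x_1)\to\infty .
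\]
For $u\in[0,1]$ let $I_u$ be the initial part of $I$ of length $u|I|$. While $Y$ runs through $I_u$, the time that $\bar X^N$ spends at $x=x_1x_2$ is
\[
S^N(x_2,u)=\varrho_N\tg_2^N(x)\,\ell_2(\xi_2^x,I_u)
=\frac N{N_1}\,\g_1^N(x_1)\g_2^N(x)\,T_k^N(x_1)\,\frac{\ell_2(\xi_2^x,I_u)}{|I|}.
\]
Given $W_1$, the last ratio is within $3|I|^{-1/2}$ of $u$ in $L^1$, for every $x_2$, by Lemma \ref{cube}(ii). With \eqref{E} this gives
\begin{equation}\label{lln}
\sum_{x_2}\big|S^N(x_2,u)-u\,T_k(x_1)f_3(x_1)\pi(x_1x_2)\big|\to0 .
\end{equation}
Taking $u=1$, we see that $R$ and $\Gamma^N$ satisfy condition (i) of Lemma \ref{clock} with $\Delta_k(x_1)=f_3(x_1)T_k(x_1)$. Condition (ii) follows from \eqref{E}, since by \eqref{mean}
\[
\EE\int_0^r\one\{R\notin F\}\,d\Gamma^N=r\,\frac N{N_1}\sum_{x:\,x_1\notin F}\g_1^N(x_1)\g_2^N(x).
\]
Thus $\bar X_1^N\to\bar X_1\sim\cK(f_3,1)$, visit by visit and in $D(\bar\N)$.

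\subsection{The second level}
We first average over time. By \eqref{lln}, the nondecreasing functions $S^N(x_2,\cdot)$ and $\pi(x)\sum_yS^N(y,\cdot)$ have the same linear limit, so their difference tends to $0$ uniformly on $[0,1]$. This holds for each visit to $x_1$, and the number of such visits before a given time is tight. Hence, for every $x\in\N^2$ and every bounded interval $J$,
\begin{equation}\label{occ}
\int_J\one\{\bar X^N(t)=x\}\,dt\to\pi(x)\int_J\one\{\bar X_1(t)=x_1\}\,dt .
\end{equation}
Let $\tau_F$ be the hitting time of a finite set $F\subset\N^2$ by $\bar X^N$. The sum over $x\in F$ of the right side of \eqref{occ} increases to $|J|$ as $F\uparrow\N^2$. Taking $J=[0,\varepsilon]$ shows that $\tau_F$ is negligible.

Reversibility now lets us remove the time average. The transition function $Q_t$ of $\bar X^N$ is reversible for $G=\g_1^N\g_2^N$, and therefore
\begin{equation}\label{rev}
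Q_t(x,y)\le\frac{G(y)}{G(x)},\qquad |\partial_tQ_t(x,y)|\le\frac1t\sqrt{\frac{G(y)}{G(x)}} .
\end{equation}
For the second bound, write $Q_t(x,y)=\sqrt{G(y)/G(x)}\sum_je^{-\mu_jt}e_j(x)e_j(y)$ with $\mu_j\ge0$ and an orthonormal basis $(e_j)$, and use $\mu e^{-\mu t}\le1/t$. By the first bound and the strong Markov property,
\[
\PP(\bar X^N(t)\notin F')\le\PP(\tau_F>t)+\frac{\sum_{y\notin F'}G(y)}{\min_FG}
\]
for finite sets $F,F'$. So, by \eqref{E}, $\bar X^N(t)$ is tight in $\N^2$ for every $t>0$.

Fix $x^1,\dots,x^m\in\N^2$. For $\mathbf t=(t_1,\dots,t_m)$ with $0<t_1<\dots<t_m$, put
\[
\Phi_N(\mathbf t)=\PP\big(\bar X^N(t_j)=x^j,\ j\le m\big),\qquad
\Phi(\mathbf t)=\PP\big(\bar X_1(t_j)=x_1^j,\ j\le m\big)\prod_{j=1}^m\pi(x^j).
\]
Consider the region where $t_1$ and all the differences $t_j-t_{j-1}$ exceed $2\varepsilon$. There $\Phi_N(\mathbf t)$ is within $\PP(\tau_F>\varepsilon)$ of
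\[
\EE\big[Q_{t_1-\tau_F}(\bar X^N(\tau_F),x^1);\,\tau_F\le\varepsilon\big]\prod_{j=2}^mQ_{t_j-t_{j-1}}(x^{j-1},x^j).
\]
By \eqref{rev} and \eqref{E}, this function is Lipschitz on the region, uniformly in large $N$. Since $\tau_F$ is negligible, the difference between $\Phi_N(\mathbf t)$ and the average of $\Phi_N$ over $\mathbf t+[0,\delta]^m$ vanishes as $N\to\infty$ and then $\delta\to0$.

Multiply $m$ instances of \eqref{occ} and take expectations. This shows that the average of $\Phi_N$ over the cube converges to the average of $\Phi$. As $\delta\to0$ the latter tends to $\Phi(\mathbf t)$, because $\bar X_1$ is right continuous. Hence $\Phi_N(\mathbf t)\to\Phi(\mathbf t)$.

Together with tightness in $\N^2$, this shows that $\bar X_1(t)\in\N$ almost surely for each $t>0$, and that the finite dimensional distributions of $\bar X^N$ at positive times converge to those of $\bar X_1\bar X_2$. Finally, the vector in Theorem \ref{below} is tight in $D(\bar\N)\times\N^m$, and these distributions identify its limit points. \qed

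\section{Proof of Theorem \ref{above}}\label{sabove}

\subsection{Preliminaries}
Let $O^N(x_1,s)$ be the time spent by $Y_1$ at $x_1$ before $s$, and put $s_N(r)=B(r/\psi_N)$. By \eqref{occ1} and Lemma \ref{cube}(ii),
\begin{equation}\label{fast1}
\EE\big|O^N(x_1,s_N(r))-r\g_1^N(x_1)\big|\le3\g_1^N(x_1)\sqrt{r\psi_N}.
\end{equation}
Let $C_N=\sum_{x_1}\g_1^N(x_1)$, which converges to $C=\sum_{x_1}\g_1(x_1)$. Summing \eqref{fast1} over $x_1$ gives
\begin{equation}\label{fast2}
\EE\,|s_N(r)-rC_N|\le3C_N\sqrt{r\psi_N}.
\end{equation}
The next lemma serves both above and at fine tuning.

\begin{lemma}\label{bounded}
Suppose that $\psi_N$ is bounded, and let $s>0$.

{\rm(i)} $2^{-N_2}\,\#\{\text{jumps of }Y_1\text{ in }[0,s]\}\to0$.

{\rm(ii)} $\int_0^s\one\{Y\notin F\}\,dA$, indexed by the finite sets $F\subset\N^2$, is negligible.
\end{lemma}

\begin{proof}
By \eqref{fast2}, $\PP(s_N(r)<s)\to0$ as $r\to\infty$, uniformly in large $N$. We may thus replace $s$ by $s_N(r)$, with $r$ fixed. The jumps of $Y_1$ before $s_N(r)$ are those of $W_1$ before $r/\psi_N$. So the variable in (i) has mean
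\[
r\,2^{N_1-N_2}/\psi_N=r\,(N_1/N_2)\,c_1^N2^{N_1}=2^{N_1(1-2/\alpha_1+o(1))},
\]
which tends to $0$ since $\alpha_1<1$. By \eqref{mean}, the variable in (ii) has mean $r\sum_{x\notin F}\g_1^N(x_1)\tg_2^N(x)$, and \eqref{E} applies.
\end{proof}

\subsection{Conclusion of the proof}
Let $\psi_N\to0$. Apply Proposition \ref{targets} to $W_2$, with $\cG$ generated by $W_1$, with $\fD=\N^2$, and with the targets
\[
z_x(s)=\begin{cases}\xi_2^{x}&\text{if }Y_1(s)=x_1,\\ \dagger&\text{otherwise.}\end{cases}
\]
(Targets with unused labels are always absent.) Then $W_2=z_x$ exactly when $Y=x$. Condition (b) is Lemma \ref{bounded}(i). For (a), take $r=s/C$ in \eqref{fast1} and \eqref{fast2}. We get $s_N(r)\to s$ and $O^N(x_1,s_N(r))\to s\g_1(x_1)/C$. As $O^N(x_1,\cdot)$ is $1$-Lipschitz, (a) holds with $w(x)=\g_1(x_1)/C$.

So the visits $(\theta^N,T^N)$ of $Y$ converge to a Poisson family $(\theta,T)$ with rates $w_1/C$. The increment of $A$ over the $k$th visit to $x$ is $\tg_2^N(x)T_k^N(x)$, which converges to $\tg_2(x)T_k(x)$. By Lemma \ref{bounded}(ii) and Lemma \ref{clock}, $\tilde X^N=Y\circ A^{-1}$ converges to a $\cK(\tg_2,w_1/C)$ process. This is also a $\cK(\tg_2,w_1)$ process, since multiplying all the $\theta_k(x)$ by a constant does not change the trajectory of a schedule. \qed

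\section{Proof of Theorem \ref{at}}\label{sat}

We apply Proposition \ref{targets} twice. For $W_1$ and the fixed targets $\xi_1^{x_1}$, it describes the visits $(\theta^N,T^N)$ of $R$. For $W_2$, we let $\cG$ be generated by $W_1$ and use the targets
\[
z_y(s)=\xi_2^{Y_1(s)\,y},\qquad y\in\N .
\]
Now $W_2=z_y$ exactly when $Y_2=y$, so the proposition describes the visits $(\theta'^N,T'^N)$ of $Y_2$. Condition (a) holds with $w\equiv1$, and (b) is Lemma \ref{bounded}(i). Since $(\theta^N,T^N)$ is $\cG$-measurable, the two arrays converge jointly to two \emph{independent} Poisson families $(\theta,T)$ and $(\theta',T')$ with rates $1$. Let $\acute X$, $\Gamma'$ and $X_1X_2\sim\cK_2(\psi\g_1,\tg_2)$ be built from these families as in Subsection \ref{kproc}.

\emph{The process $Y_1$.} The increment of $B$ over the $k$th visit of $R$ to $x_1$ is $\psi_N\g_1^N(x_1)T_k^N(x_1)$, which converges to $\psi\g_1(x_1)T_k(x_1)$. Also
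\[
\EE\int_0^r\one\{R\notin F\}\,dB=r\psi_N\sum_{x_1\notin F}\g_1^N(x_1).
\]
By Lemma \ref{clock}, $Y_1=R\circ B^{-1}\to\acute X$ visit by visit.

\emph{The second level.} By independence, $\theta'_k(y)$ is almost surely interior to a visit of $\acute X$ to some $x_1\in\N$. The $k$th visit of $Y_2$ to $y$ shrinks to the point $\theta_k'(y)$. So, with probability tending to one, $Y_1$ equals $x_1$ throughout that visit. The increment of $A$ over it is then $\tg_2^N(x_1y)T_k'^N(y)$, which converges to
\[
\tg_2\big(\acute X(\theta'_k(y))\,y\big)\,T'_k(y).
\]
Thus $Y_2$ and $A$ satisfy condition (i) of Lemma \ref{clock}, with limiting clock $\Gamma'$. Condition (ii) follows from Lemma \ref{bounded}(ii), applied to $F\times F$. Hence $\tilde X_2^N=Y_2\circ A^{-1}\to X_2$ visit by visit.

\emph{The first level.} Let $[u^N,v^N)$ and $[u,v)$ be the $k$th visits to $x_1$ of $Y_1$ and of $\acute X$. The $k$th visit of $\tilde X_1^N=Y_1\circ A^{-1}$ to $x_1$ is $[A(u^N),A(v^N))$. By independence, $u$ and $v$ are almost surely not points of $\theta'$. The last part of Lemma \ref{clock} then gives $A(u^N)\to\Gamma'(u)$ and $A(v^N)\to\Gamma'(v)$. That is, $\tilde X_1^N\to X_1$ visit by visit.

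Since $\Gamma'$ is strictly increasing and these $u,v$ are not points of $\theta'$, the endpoints of the visits of $X_1$ and of $X_2$ are all distinct. Lemma \ref{j1} with $d=2$ completes the proof. \qed

\section{Appendix}

\subsection{K processes}\label{kproc}
These are the constructions of \cite{FM,FP,FGG}, as used in \cite{FG}, written in terms of the schedules of Subsection \ref{traj}. We always take right continuous versions.

Let $f,w:\fD\to(0,\infty)$ satisfy $\sum w=\infty$ and $\sum wf<\infty$, and let $(\theta,T)$ be a Poisson family with rates $w$. Then $(\theta_k(x),f(x)T_k(x))$ is almost surely a schedule: the first condition makes its points dense, and the second gives its clock a finite mean. Its trajectory is the K process $\cK(f,w)$, started at $\infty$.

For two levels, let $f:\N\to(0,\infty)$ and $f':\N^2\to(0,\infty)$ satisfy $\sum f<\infty$ and $\sum_xf(x_1)f'(x)<\infty$. Let $\acute X\sim\cK(f,1)$ have clock $\acute\Gamma$, and let $(\theta',T')$ be an independent Poisson family on $\N$ with rates $1$. Put
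\[
\Delta'_k(y)=f'\big(\acute X(\theta'_k(y))\,y\big)\,T'_k(y).
\]
Then $(\theta',\Delta')$ is almost surely a schedule. Its clock $\Gamma'$ is finite because $\EE\,\Gamma'(\acute\Gamma(r))=r\sum_xf(x_1)f'(x)$, and is unbounded because $\acute X$ spends an infinite time at $1$. Let $X_2$ be the trajectory of this schedule, and let $X_1=\acute X\circ\varphi'$, where $\varphi'(t)=\inf\{s:\Gamma'(s)>t\}$. The pair $X_1X_2$ is the two-level K process $\cK_2(f,f')$. Almost surely, the visits of $X_1$ to $x_1\in\N$ are the intervals $[\Gamma'(u),\Gamma'(v))$, where $[u,v)$ runs over the visits of $\acute X$ to $x_1$.

In our three theorems the summability conditions hold by Lemma \ref{env}.

\subsection{Proof of Lemma \ref{env}}
Consider the $2^n$ independent unranked weights of the first level ($i=1$), or of the second level over one first level configuration ($i=2$), where $n=N_i$. Write $\alpha=\alpha_i^N$, $b=\beta_*\sqrt n$ and $c=\ln(b\sqrt{2\pi})$. By \eqref{ci}, each weight $\g$ satisfies $\alpha\ln\g=b(\Xi-b)+c$. So $2^n$ times the density of $\alpha\ln\g$ at $y$ is
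\[
\exp\{-y-(y-c)^2/(2b^2)\}.
\]
This is at most $e^{-y}$ and converges to $e^{-y}$. The mean measure of the weights is therefore bounded by $\alpha t^{-1-\alpha}dt$ and converges to $\alpha_it^{-1-\alpha_i}dt$. By the Poisson limit theorem, the ranked weights converge in finite dimensional distributions. The convergence is joint, since the sequences $\g_1^N$ and $\g_2^N(x_1\,\cdot)$, $x_1\le2^{N_1}$, are independent.

It remains to control the tails. The mean number of weights above $t$ is at most $t^{-\alpha}$. For $\vartheta>\alpha$, the sum of $\g^\vartheta$ over the weights below $t$ has mean at most $\alpha t^{\vartheta-\alpha}/(\vartheta-\alpha)$. Markov's inequality gives two consequences.
\begin{itemize}
\item[(1)] For $\vartheta>\alpha_i$, the sum of $\g^\vartheta$ over all but the $M$ largest weights tends to $0$ in probability as $N\to\infty$ and then $M\to\infty$.
\item[(2)] The sum of all the weights exceeds $t$ with probability at most $t^{-\alpha}/(1-\alpha)$. For $\vartheta<\alpha_i$, its moment of order $\vartheta$ is thus bounded uniformly in large $N$.
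\end{itemize}
Choose $\vartheta\in(\alpha_1,\alpha_2)$. By the subadditivity of $t\mapsto t^\vartheta$ and by (2) for $i=2$,
\[
\EE\Big[\Big(\sum_{x:\,x_1>M}\g_1^N(x_1)\g_2^N(x)\Big)^{\vartheta}\ \Big|\ \g_1^N\Big]\le\mathrm{const}\cdot\sum_{x_1>M}\g_1^N(x_1)^\vartheta .
\]
By (1) for $i=1$, the labels with $x_1>M$ thus carry a vanishing part of the sum of $\g_1^N\g_2^N$ as $N\to\infty$ and then $M\to\infty$. Statement (1) with $\vartheta=1$ controls the tail of $\g_1^N$ and the tails of the $M$ remaining sequences $\g_2^N(x_1\,\cdot)$. The same bounds hold for the limiting weights, and the lemma follows. \qed

\end{document}
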